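\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\def\id{\mathrm{id}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Two cases in which weak separation implies finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\cS$ be a finite family of contracting similarities of $\R^d$, with attractor $K$.
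The \emph{weak separation condition} bounds the number of distinct cylinders of a given size near a point.
The \emph{convex generalized finite type condition} asks that cylinders of the same generation whose convex hulls
overlap have only finitely many relative positions.
We prove that the two conditions are equivalent for two classes of attractors, with no assumption on the maps.

In the first case $d=1$ and $K$ has Hausdorff dimension one. The equivalence was known when $K$ is an interval,
by results of Feng and of Hare, Hare and Rutar. Our hypothesis is sharp, since the equivalence fails for attractors of
dimension arbitrarily close to one. As a consequence, a theorem of Feng on the accumulation points of the
spectrum of a real number extends to every real alphabet whose set of representable numbers has dimension one.

In the second case $d$ is arbitrary and $K$ is a convex polytope. Hare and Prandi had obtained the equivalence when $K$
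is a cube and the orthogonal parts of the maps are symmetries of this cube. We remove both restrictions.
\end{abstract}

\section{Introduction}

Two conditions are commonly used to control the overlaps of a self-similar set.
The \emph{weak separation condition} is due to Lau and Ngai~\cite{LN1}, and its many equivalent forms to Zerner~\cite{Zerner}.
The \emph{finite type condition} is due to Ngai and Wang~\cite{NW}, and was generalized to arbitrary contraction ratios in~\cite{LN2}.
Finite type implies weak separation, and it gives more information, because the overlaps are then described by a finite graph.
It refers to an invariant open set, and it is called \emph{convex} when this set is the interior of the convex hull of the attractor.
The convex form is the one used to compute local dimensions of self-similar measures, see~\cite{HR} for instance.
Definitions are recalled in Section~\ref{prelim}.

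Lau and Ngai~\cite{LN2} asked whether weak separation implies finite type. They observed that this can fail when the attractor
lies in a hyperplane, a degenerate situation that we exclude. See \cite{HHR,BB} for discussions of the problem.
Feng proved the following result for maps with a common positive ratio, and it was the main step in his solution of a problem of
Erd\H{o}s, Jo\'o and Komornik. Hare, Hare and Rutar extended it to arbitrary ratios.

\begin{theorem}[\cite{Feng,HHR}]\label{interval}
If the attractor of a system of similarities of $\R$ is an interval, then the weak separation condition implies the convex generalized finite type condition.
\end{theorem}

Both papers ask what happens when the attractor is not an interval. K.~G.~Hare~\cite{Hare} showed that the hypothesis cannot simply be
deleted. His two examples have dimension less than one, and leave open the case of attractors of dimension one which have gaps.

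In higher dimension the following result has been obtained recently.

\begin{theorem}[Hare and Prandi \cite{HP}]\label{cube}
If the attractor of a system of similarities of $\R^d$ is a cube, and the orthogonal parts of the maps are symmetries of this cube,
then the weak separation condition implies the convex generalized finite type condition.
\end{theorem}

\bigskip

In this paper we settle the case of dimension one on the line, and the case of all convex polytopes.

Both proofs start from a sequence of pairs of cylinders whose relative positions are pairwise distinct.
We magnify the attractor around these pairs and pass to a limit. The cylinders then fall into
finitely many \emph{clusters}, each of which converges as a single body, Proposition~\ref{clusters}.
It remains to understand how clusters can move with respect to one another without uncovering any point.
This point of view is close to that of Kenyon's work on the rigidity of planar tilings~\cite{Kenyon}.

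\bigskip

Our first result is that, on the line, weak separation implies convex generalized finite type as soon as the
attractor has Hausdorff dimension one, Theorem~\ref{line}.
Such an attractor may have infinitely many gaps, so that two cylinders can be interlaced without sharing an interior point.
The argument behind Theorem~\ref{interval} says nothing about such pairs.
We differentiate the covering property with respect to the motion of the clusters, and deduce that two clusters are never interlaced.

The hypothesis cannot be replaced by $\dim_H K>1-\varepsilon$, Example~\ref{sharp}.
An application to the spectrum of a real number with an arbitrary real alphabet is given in Corollary~\ref{spectrum}.

\bigskip

Our second result is that, in every dimension, weak separation implies convex generalized finite type when the attractor is a convex
polytope, Theorem~\ref{polytope}. The ratios are arbitrary, and the orthogonal parts may generate an infinite group.
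Here the difficulty comes from very thin overlaps. On the line a thin overlap of two intervals can only
widen under magnification. In $\R^d$ cylinders can slide or turn along a common face, and a thin overlap could produce a thinner one.
We show that a thin overlap which is as recent as possible would force a small hole between polyhedral cones whose apexes lie on one hyperplane,
and that such a hole does not exist.

We do not answer the question of Lau and Ngai for general attractors. Some remaining cases are listed in Section~\ref{comments}.

\section{Preliminaries}\label{prelim}

\subsection{Words and similarities}

Let $\cS=\{S_1,\ldots,S_m\}$ be a system of similarities of $\R^d$ with ratios $r_1,\ldots,r_m$ in $(0,1)$.
The smallest and the largest ratio are denoted by $r_{\min}$ and $r_{\max}$.
The \emph{attractor} is the non-empty compact set $K$ such that $K=\bigcup_i S_i(K)$.
We always assume that $K$ is not contained in a hyperplane, and we normalize its diameter to be $1$.
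The open ball of center $x$ and radius $t$ is $B(x,t)$, and $|E|$ is the Lebesgue measure of a set $E$.

For a word $\sigma=i_1\cdots i_k$ put $S_\sigma=S_{i_1}\circ\cdots\circ S_{i_k}$, $r_\sigma=r_{i_1}\cdots r_{i_k}$ and $\sigma^-=i_1\cdots i_{k-1}$.
The empty word gives the identity. The sets $S_\sigma(K)$ are the \emph{cylinders}.
For $0<\alpha\le1$, the words and the maps of \emph{generation} $\alpha$ are
$$\Lambda_\alpha=\{\sigma \mid r_\sigma<\alpha\le r_{\sigma^-}\},\qquad \Phi_\alpha=\{S_\sigma\mid\sigma\in\Lambda_\alpha\}.$$
Every infinite word has exactly one prefix in $\Lambda_\alpha$, and the ratio of a map of $\Phi_\alpha$ lies in $[r_{\min}\alpha,\alpha)$.
If $f\in\Phi_\alpha$ and $w$ is a word, then $S_wf\in\Phi_{r_w\alpha}$.
The \emph{relative position} of two maps $f$ and $h$ is $f^{-1}h$.

\subsection{Separation conditions}

The system satisfies the \emph{weak separation condition} if there is an integer $M$ such that
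\begin{equation}\label{wsc}
\#\{f\in\Phi_\alpha\mid f(K)\cap B(x,\alpha)\ne\emptyset\}\le M\quad\text{ for all } x\in\R^d \text{ and } 0<\alpha\le1 .
\end{equation}
Note that maps are counted, and not words. In~\cite{HHR,HP} one counts the images of a given point instead.
The two formulations agree, because the choice of this point is immaterial~\cite{Zerner} and a similarity is determined by the images of $d+1$ affinely independent points of $K$.

For a set $V$, let
$$\cE(V)=\bigcup_{0<\alpha\le1}\{f^{-1}h\mid f,h\in\Phi_\alpha,\ f(V)\cap h(V)\neq\emptyset\}.$$
The system satisfies the \emph{generalized finite type condition} if $\cE(V)$ is finite for some non-empty bounded open set $V$
with $S_i(V)\subset V$ for all $i$, see \cite{DLN,HHR}. It satisfies the \emph{convex generalized finite type condition} if one can take $V=\inte\conv K$.
The generalized finite type condition implies the weak separation condition~\cite{LN2}.

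The next lemma is known, see~\cite{Zerner}. We include its short proof.

\begin{lemma}\label{interior}
If the weak separation condition holds and $\dim_HK=d$, then $K$ is the closure of its interior and $|\partial K|=0$.
\end{lemma}

\begin{proof}
The system $\Phi_\alpha$ has attractor $K$ and ratios less than $\alpha$, so $\#\Phi_\alpha\ge\alpha^{-d}$.
By~\eqref{wsc} the $\alpha$-neighborhood of $K$ has measure at least $|B(0,1)|/M$. Hence $|K|>0$.

Magnify $K$ by $1/\alpha$ around a density point. The part of the image which lies in the unit ball is covered by at most $M$ copies of $K$ with ratios in $[r_{\min},1]$.
Along a sequence $\alpha\to0$ these copies converge. The union of their limits is closed and has full measure in the ball, so it contains the ball.
Thus $\inte K\neq\emptyset$.

Every ball $B(x,\alpha)$ with $x\in K$ contains a cylinder of generation $\alpha$. It therefore contains a ball of radius $c\alpha$ included in $\inte K$, where $c>0$ is fixed.
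So $\inte K$ is dense in $K$, and $\partial K$ has no density point.
\end{proof}

\subsection{Limits}

To avoid repeated extractions of subsequences, we fix a non-principal ultrafilter on $\N$.
A property holds \emph{for almost all $n$} if it holds on a set of the ultrafilter, and all limits in $n$ are taken along the ultrafilter.
Every bounded sequence in a finite-dimensional space then has a limit, and a sequence with values in a finite set is constant for almost all $n$.
Finitely many properties which hold for almost all $n$ hold simultaneously for almost all $n$.
Sequences need only be defined for almost all $n$, and two sequences which agree for almost all $n$ are identified.

\section{Blow-ups and clusters}

In this section $\cS$ satisfies the weak separation condition.
The first lemma rests on an idea of Feng and Lau~\cite{FL}, which is used in the same way in \cite{Feng,HHR}.

\begin{lemma}\label{fat}
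Let $\delta>0$. Consider the pairs $f,h\in\Phi_\alpha$, $0<\alpha\le1$, such that $f(K)\cap h(K)$ contains a ball of radius $\delta\alpha$.
Their relative positions form a finite set.
\end{lemma}

\begin{proof}
Choose $x_0$ and $\alpha_0$ so that the number of maps $f\in\Phi_{\alpha_0}$ with $x_0\in f(K)$ is as large as possible, and call these maps $f_1,\ldots,f_k$.
We may assume that $\delta\le r_{\min}$.

Let $\sigma,\tau\in\Lambda_\alpha$ and $B(y,\delta\alpha)\subset S_\sigma(K)\cap S_\tau(K)$.
Take $u\in\Lambda_\delta$ with $y\in S_{\sigma u}(K)$. Then $S_{\sigma u}(K)\subset S_\tau(K)$.
Put $x=S_{\sigma u}(x_0)$ and $\alpha'=r_{\sigma u}\alpha_0\le r_\tau$.
The $k$ maps $S_{\sigma u}f_j$ belong to $\Phi_{\alpha'}$ and their cylinders contain $x$. By maximality no other map of $\Phi_{\alpha'}$ has this property.
Since $x\in S_\tau(K)$, there is a word $v$ with $\tau v\in\Lambda_{\alpha'}$ and $x\in S_{\tau v}(K)$.
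Hence $S_{\tau v}=S_{\sigma u}f_j$ for some $j$, that is,
$$S_\sigma^{-1}S_\tau=S_uf_jS_v^{-1}.$$
As $r_u\ge r_{\min}\delta$ and $r_v\ge r_{\min}^3\delta\alpha_0$, there are finitely many possible words $u$ and $v$.
\end{proof}

\begin{definition}
A \emph{blow-up} is given by points $x_n\in K$ and positive numbers $\alpha_n\to0$. We put
$$N_n(y)=\frac{y-x_n}{\alpha_n},\qquad \cP_n=\{N_nf\mid f\in\Phi_{\alpha_n}\}.$$
A \emph{piece} is a sequence $p=(p_n)$ with $p_n\in\cP_n$, such that the sets $p_n(K)$ stay in a bounded region.
\end{definition}

A piece $p$ has a limit $p_\infty$, which is a similarity with ratio in $[r_{\min},1]$.
We use capital letters for the images of $K$, so that $P_n=p_n(K)$ and $P_\infty=p_\infty(K)$.

By~\eqref{wsc}, the number of maps of $\cP_n$ whose image of $K$ meets a given bounded set is bounded independently of $n$.
Numbering these maps for each $n$, we obtain a finite list of pieces whose $n$-th terms are these maps, for almost all $n$.
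In particular the family of the sets $P_\infty$ is locally finite.

\begin{definition}
The \emph{motion} of a piece $p$ is the sequence $g_n=p_np_\infty^{-1}$. It tends to the identity, and $P_n=g_n(P_\infty)$.
A \emph{cluster} is the set of all the pieces which have the same motion as a given piece. Its \emph{support} is the union of their sets $P_\infty$.
\end{definition}

Two pieces $p$ and $q$ are in the same cluster if and only if $p_n^{-1}q_n$ is constant for almost all $n$,
the constant being necessarily $p_\infty^{-1}q_\infty$. We then write $p\sim q$. For this it is enough that $p_n^{-1}q_n$ stay in a finite set.

\begin{example}
Take $S_1(x)=x/3$ and $S_2(x)=(2x+1)/3$, so that $K=[0,1]$, and let $x_n=1/3$.
The two cylinders of generation $\alpha_n$ which contain $1/3$ have lengths $2^k/3^{k+1}$ and $2/3^{l+1}$, with $k,l\to\infty$.
The quotient of these lengths determines $k$, so the two pieces lie in different clusters.
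\end{example}

\begin{proposition}\label{clusters}
In every blow-up the following statements hold.
\begin{enumerate}
\item If $P_\infty\cap Q_\infty$ has an interior point, then $p\sim q$.
\item There are at most $M$ clusters.
\item The support of each cluster is closed and unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
1) A closed ball contained in the interior of $P_\infty\cap Q_\infty$ is contained in $P_n\cap Q_n$ for almost all $n$. Lemma~\ref{fat} applies.

2) Let $R\ge1$. If $p_n=N_nS_\sigma$ with $\sigma\in\Lambda_{\alpha_n}$, write $\sigma=\sigma'u$ with $\sigma'\in\Lambda_{R\alpha_n}$, and call $S_{\sigma'}$ an $R$-ancestor of $p_n$.
We have $r_u\ge r_{\min}/R$. Hence the relative position of two maps with a common $R$-ancestor lies in a finite set which depends only on $R$.

Given $M+1$ pieces, choose $R$ such that all their sets $P_n$ meet $B(0,R)$.
By~\eqref{wsc}, for almost all $n$ two of them have a common $R$-ancestor, and it is the same two for almost all $n$. These two pieces are in the same cluster.

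3) Supports are closed by local finiteness. Let $p$ be a piece, let $y_n\in P_n$, and let $f_n$ be an $R$-ancestor of $p_n$.
The set $N_nf_n(K)$ contains $y_n$, and its diameter lies between $r_{\min}R$ and $R$. So it contains a point at distance at least $r_{\min}R/2$ from $y_n$.
This point lies in $q_n(K)$ for some $q_n\in\cP_n$ with $R$-ancestor $f_n$. Then $q$ is a piece and $q\sim p$. Since $R$ is arbitrary, the support is unbounded.
\end{proof}

\begin{remark}\label{distinct}
Let $f_n,h_n\in\Phi_{\alpha_n}$ have pairwise distinct relative positions, and suppose that the convex hulls of $f_n(K)$ and $h_n(K)$ meet.
Then $\alpha_n\to0$, because only finitely many words have a ratio above a given positive bound.
For any choice of $x_n\in f_n(K)$, the sequences $(N_nf_n)$ and $(N_nh_n)$ are pieces, and they lie in different clusters.
\end{remark}

\section{Attractors of dimension one on the line}

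\subsection{Moving a partition of the line}

We first show that interlaced unbounded sets cannot be moved independently without uncovering a point.

\begin{lemma}\label{flux}
Let $U$ be $\R$ or an open half-line. Let $C_1,\ldots,C_k$ be measurable sets with $\sum_i\one_{C_i}=\one_U$ almost everywhere,
each of which has positive measure outside every bounded set.
Let $g^1_n,\ldots,g^k_n$ be affine maps which tend to the identity and which, for almost all $n$, are not all equal.
Suppose that each compact interval of $U$ is contained in $\bigcup_ig_n^i(C_i)$ for almost all $n$.

Then $U=\R$, and there is a point $c$ such that each $C_i$ is contained, up to a null set, in $(-\infty,c]$ or in $[c,\infty)$.
\end{lemma}

\begin{proof}
The hypotheses are preserved when each $g_n^i$ is replaced by $(g_n^1)^{-1}g_n^i$, so we assume that $g^1_n=\id$.
Fix a norm on the space of affine functions, and put
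$$\varepsilon_n=\max_i\|g_n^i-\id\|>0,\qquad v_i=\lim_n\frac{g_n^i-\id}{\varepsilon_n}.$$
The affine functions $v_i$ are not all equal, since $v_1=0$ and one of them has norm $1$.

Let $\varphi\ge0$ be a smooth function with compact support in $U$. For almost all $n$ the covering hypothesis gives
$$\sum_i\int_{C_i}\varphi=\int\varphi\le\sum_i\int_{g_n^i(C_i)}\varphi=\sum_i\int_{C_i}(\varphi\circ g_n^i)\,(g_n^i)' .$$
We subtract the left-hand side and divide by $\varepsilon_n$. The integrands converge uniformly and have their supports in a fixed compact set, so
\begin{equation}\label{first}
\sum_i\int_{C_i}(\varphi'v_i+\varphi v_i')\ge0 .
\end{equation}
Put $v=\sum_iv_i\one_{C_i}$, and let $F$ be a primitive of the bounded function $\sum_iv_i'\one_{C_i}$.
Then~\eqref{first} reads $\int\varphi'(v-F)\ge0$. Hence $v-F$ agrees almost everywhere on $U$ with a non-increasing function.
Since $F$ is continuous, $v$ has essential one-sided limits at every $x\in U$, and
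\begin{equation}\label{down}
v(x+)\le v(x-).
\end{equation}

Let $w_1,\ldots,w_l$, with $l\ge2$, be the distinct functions among the $v_i$, and let $D_j$ be the union of the sets $C_i$ with $v_i=w_j$.
Remove from $U$ the finitely many points where two of the $w_j$ agree, and let $J$ be one of the remaining open intervals.
The $w_j$ are strictly ordered on $J$. For $x\in J$, the existence of $v(x+)$ forces a single $D_j$ to fill, up to a null set, some right neighborhood of $x$.
The same holds on the left. So the points where the index $j$ changes do not accumulate in $J$.
By~\eqref{down} each change leads to a smaller $w_j$, and there are at most $l-1$ changes in $J$.

Consequently each $D_j$ is a finite union of intervals, up to a null set. By hypothesis one of these intervals is unbounded.
This is possible only if $U=\R$ and $l=2$. The number of changes is then odd.
If there were three consecutive changes, \eqref{down} would give for $w_1-w_2$ the signs $\ge0$, $\le0$, $\ge0$ at these points, or the opposite signs.
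A non-zero affine function cannot behave in this way. So there is exactly one change, and we call it $c$.
\end{proof}

\begin{proposition}\label{halves}
Let $d=1$ and $\dim_HK=1$, and suppose that the weak separation condition holds.
Consider a blow-up in which the points $x_n$ stay in a compact subset of $\inte K$.
Then either there is a single cluster, or there are two clusters, with supports $(-\infty,c]$ and $[c,\infty)$ for some $c$.
\end{proposition}

\begin{proof}
Let $C_1,\ldots,C_k$ be the supports of the clusters and $g^1_n,\ldots,g_n^k$ their motions.
Any compact interval is contained in $N_n(K)$ for almost all $n$. It is then covered by the sets $P_n$ of finitely many pieces,
hence by the sets $g_n^i(C_i)$. In the limit it is covered by the sets $C_i$.

By Lemma~\ref{interior} and Point~1 of Proposition~\ref{clusters}, two distinct supports meet in a null set.
Each support is the closure of its interior and is unbounded, so it has positive measure outside every bounded set.
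If $k\ge2$, Lemma~\ref{flux} gives a point $c$ such that each $C_i$ is contained in $(-\infty,c]$ or in $[c,\infty)$.

Let $J\subset(c,\infty)$ be a compact interval. For almost all $n$ it misses the sets $g_n^i(C_i)$ of the clusters on the left,
so it is covered by those of the clusters on the right.
If there were at least two clusters on the right, Lemma~\ref{flux} would apply to them with $U=(c,\infty)$, which is absurd.
The same argument works on the left.
\end{proof}

\subsection{Finite type}

\begin{theorem}\label{line}
Let $\cS$ be a system of similarities of $\R$ whose attractor has Hausdorff dimension one. The following conditions are equivalent:
\begin{enumerate}
\item the weak separation condition,
\item the generalized finite type condition,
\item the convex generalized finite type condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(1)\Rightarrow(3)$ has to be proved. We may assume that $I=\conv K$ is $[0,1]$.
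For $\delta>0$, let $\cE_\delta$ be the set of relative positions of the pairs $f,h\in\Phi_\alpha$, $0<\alpha\le 1$, with $|f(I)\cap h(I)|\ge\delta\alpha$.

\medskip

\noindent{\bf Claim:} The set $\cE_\delta$ is finite for every $\delta>0$.

Otherwise take such pairs $f_n,h_n\in\Phi_{\alpha_n}$ with pairwise distinct relative positions.
By Lemma~\ref{interior} there is a word $w$ with $S_w(I)\subset\inte K$.
We replace $f_n$, $h_n$ and $\alpha_n$ by $S_wf_n$, $S_wh_n$ and $r_w\alpha_n$, which changes neither the relative positions nor $\delta$.
Remark~\ref{distinct} then gives two pieces $p\not\sim q$ in a blow-up with $x_n\in S_w(I)$.
The convex hulls of $P_\infty$ and $Q_\infty$ share an interval of length at least $\delta$. This contradicts Proposition~\ref{halves}, and proves the claim.

\medskip

It remains to bound from below the quantity
$$\omega=|S_\sigma(I)\cap S_\tau(I)|/\alpha,\qquad\sigma,\tau\in\Lambda_\alpha,$$
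whenever it is positive. Here we follow \cite{Feng,HHR}.
Let $\gamma$ be the least positive distance between an endpoint of $I$ and an endpoint of some $S_i(I)$, and let $\delta_0=r_{\min}\min\{\gamma,r_{\min}\}$.

If $\alpha>r_{\max}$, then $\sigma$ and $\tau$ are letters, and $\omega\ge c_0$ for a constant $c_0>0$.
Otherwise put $\alpha'=\alpha/r_{\max}$, and let $\sigma'$ and $\tau'$ be the prefixes of $\sigma$ and $\tau$ in $\Lambda_{\alpha'}$.
They are obtained by deleting at most one letter. Put $J'=S_{\sigma'}(I)\cap S_{\tau'}(I)$ and $\omega'=|J'|/\alpha'>0$. We distinguish two cases.
\begin{itemize}
\item $\omega'\ge\delta_0$. Then $S_{\sigma'}^{-1}S_{\tau'}\in\cE_{\delta_0}$, so $S_\sigma^{-1}S_\tau$ lies in a fixed finite set.
Hence $\omega\ge r_{\min}|I\cap S_\sigma^{-1}S_\tau(I)|\ge c_1$ for a constant $c_1>0$.

\item $\omega'<\delta_0$. Then $J'=[s,t]$ is shorter than both $S_{\sigma'}(I)$ and $S_{\tau'}(I)$.
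Up to symmetry, $t$ is the right endpoint of $S_{\sigma'}(I)$ and $s$ is the left endpoint of $S_{\tau'}(I)$.
The right endpoint of $S_\sigma(I)$ lies in $(s,t]$, and its distance to $t$ is either $0$ or at least $\gamma r_{\sigma'}\ge\delta_0\alpha'$. So it equals $t$.
Since $|S_\sigma(I)|\ge r_{\min}^2\alpha'>|J'|$, the interval $S_\sigma(I)$ contains $J'$. So does $S_\tau(I)$, and therefore $\omega=\omega'/r_{\max}>\omega'$.
\end{itemize}
By induction on the number of divisions by $r_{\max}$ which bring $\alpha$ into $(r_{\max},1]$, we get $\omega\ge\delta=\min\{c_0,c_1\}$.
Thus $\cE(\inte I)=\cE_\delta$, and this set is finite.
\end{proof}

The following variation on the construction of~\cite{Hare} shows that the theorem fails for dimensions arbitrarily close to one.

\begin{example}\label{sharp}
Let $b\ge200$ be a multiple of $20$. Take a sequence $(e_k)_{k\ge1}$ on $\{b/2+3,\,b/2+13\}$ which is not eventually periodic,
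and put $t_k=\sum_{j\ge1}e_{k+j}b^{-j}$ for $k\ge0$. The numbers $t_k$ are pairwise distinct and lie in $(0.5,\,0.6)$.
Consider the maps $x\mapsto(x+e)/b$ with
$$e\in\{0,10,20,\ldots,b-10\}\cup\{b-7,\ t_0\}.$$
The convex hull of the attractor, which we do not normalize here, is $[0,L]$ with $L=(b-7)/(b-1)\in(0.9,\,1)$.

The relative position of two words of the same length is a translation by a number $u$, and the open hulls meet if and only if $|u|<L$.
Appending digits $e$ and $e'$ changes $u$ into $u'=bu+e'-e$. If $|u|\ge L$ then $|u'|\ge L$.
If $u=0$ and $|u'|<L$, then $e=e'$ or $u'=\pm t_0$.

If $u=t_k$, then $u'=t_{k+1}+e_{k+1}-(e-e')$. Modulo $10$ we have $e_{k+1}\equiv3$, and $e-e'$ is one of $0$, $\pm3$, $\pm t_0$, $\pm(3-t_0)$.
So $|u'|<L$ forces $e-e'=e_{k+1}$ and $u'=t_{k+1}$. This does occur, with $e=b-7$. The case $u=-t_k$ is symmetric.

Hence, for distinct words, the values of $u$ in $(-L,L)$ are exactly the numbers $\pm t_k$.
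There are infinitely many of them, so the convex generalized finite type condition fails.
They have modulus at least $1/2$, so the weak separation condition holds and distinct words give distinct maps.
The attractor therefore has dimension $\log(b/10+2)/\log b$, which tends to $1$ as $b\to\infty$.
\end{example}

\subsection{Spectra}

Let $\beta>1$, and let $A\subset\R$ be a finite alphabet with at least two digits. Put
$$K_A=\Bigl\{\sum_{k\ge1}a_k\beta^{-k}\mid a_k\in A\Bigr\},\qquad
\mathrm{Sp}=\Bigl\{\sum_{k=0}^nz_k\beta^k\mid n\in\N,\ z_k\in A-A\Bigr\}.$$
When $K_A$ is an interval, the equivalence of the first two conditions below is due to Feng~\cite{Feng}.

\begin{corollary}\label{spectrum}
Suppose that $\dim_HK_A=1$. The following conditions are equivalent:
\begin{enumerate}
\item $0$ is not an accumulation point of $\mathrm{Sp}$,
\item $\mathrm{Sp}$ has no accumulation point in $\R$,
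\item the infinite words $z_1z_2\cdots$ on $A-A$ with $\sum_kz_k\beta^{-k}=0$ are the words accepted by some finite B\"uchi automaton.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the maps $x\mapsto(x+a)/\beta$, $a\in A$. By \cite[Lemma~2.1]{Feng}, which holds for any alphabet,
(1) is the weak separation condition for this system and (2) is the convex finite type condition. So Theorem~\ref{line} gives $(1)\Leftrightarrow(2)$.

A word has value $0$ if and only if all the numbers $s_n=\sum_{k\le n}z_k\beta^{n-k}$ have modulus at most $R=(\max A-\min A)/(\beta-1)$.
Under (2) this is checked by the automaton with states $\mathrm{Sp}\cap[-R,R]$, all terminal, with initial state $0$ and with transitions $s\mapsto\beta s+z$.

If (2) fails, then by a theorem of Frougny and Pelantov\'a \cite[Theorem~3.5 and Lemma~3.4]{FP} there is a word of value $0$ whose numbers $s_n$ are pairwise distinct.
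An accepting path of this word in a finite automaton would be in the same state at two times $i<j$.
The word $z_1\cdots z_iz_{j+1}z_{j+2}\cdots$ would then be accepted, although its value $\beta^{-i}(s_i-s_j)$ is not $0$. So (3) fails.
\end{proof}

\section{Convex polytopes}

In this section $K$ is a convex polytope of $\R^d$ with non-empty interior.

\subsection{Cylinders near a facet}

The next lemma needs no separation condition. It says that a cylinder which is very close to a facet of $K$ touches it, and does so in one of finitely many ways.

\begin{lemma}\label{facet}
Let $\ell$ be a non-constant affine function, non-negative on $K$ and vanishing on a facet. For a word $\sigma$ put $\ell_\sigma=r_\sigma^{-1}\,\ell\circ S_\sigma$.
\begin{enumerate}
\item The functions $\ell_\sigma$ with $\min_K\ell_\sigma=0$ form a finite set.
\item There is $c>0$ such that, for every $\sigma$, either $\min_K\ell_\sigma=0$ or $\min_K\ell_\sigma\ge c$.
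\end{enumerate}
\end{lemma}

\begin{proof}
1) For $y\in K$, let $\cN(y)$ be the cone of the affine functions which are non-negative on $K$ and vanish at $y$.
We measure such a function by the Euclidean norm of its gradient.
The cone $\cN(y)$ is polyhedral and contains no line. It depends only on the smallest face which contains $y$, so the number $\nu$ of these cones is finite.

Let $\sigma=i_1\cdots i_s$, and let $y_0\in S_\sigma(K)$ satisfy $\ell(y_0)=0$. Put $y_k=S_{i_1\cdots i_k}^{-1}(y_0)\in K$.
The map $T_k:\varphi\mapsto r_{i_k}^{-1}\varphi\circ S_{i_k}$ is a linear isometry of $\cN(y_{k-1})$ into $\cN(y_k)$, and $\ell_\sigma=T_s\cdots T_1\ell$.
Call the step $k$ \emph{strict} if $T_k$ is not onto $\cN(y_k)$.

An isometry of a compact metric space into itself is onto. Applied to the unit vectors of a cone, this shows that
if $\cN(y_j)=\cN(y_k)$ with $j<k$, then none of the steps $j+1,\ldots,k$ is strict.
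The cones reached by the strict steps are therefore pairwise distinct, and there are at most $\nu$ strict steps.

A run of consecutive steps which are not strict composes to a linear isometry of one of the cones onto one of the cones.
There are finitely many such isometries, since they induce bijections between the unit vectors of the extreme rays, and these vectors generate the cones.
Thus the restriction of $T_s\cdots T_1$ to $\cN(y_0)$ is a product of at most $2\nu+1$ maps taken from a fixed finite set.

2) Suppose that $\min_K\ell_\sigma>0$, and let $\tau i$ be the shortest prefix of $\sigma$ with this property.
By Point~1, the positive number $\min_K\ell_\tau\circ S_i$ takes finitely many values, so it is at least some constant $c>0$.
Then $\ell\ge cr_\tau\ge cr_\sigma$ on $S_{\tau i}(K)$, which contains $S_\sigma(K)$.
\end{proof}

\subsection{Thin overlaps}

\begin{theorem}\label{polytope}
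Let $\cS$ be a system of similarities of $\R^d$ whose attractor is a convex polytope with non-empty interior.
Then the weak separation condition, the generalized finite type condition and the convex generalized finite type condition are equivalent.
\end{theorem}

The result is proved by the following four lemmas. We assume that the weak separation condition holds and that $\cE(\inte K)$ is infinite, and we look for a contradiction.

By Remark~\ref{distinct}, with $x_n$ chosen in the interior of both cylinders, there is a blow-up with two pieces $p\not\sim q$ such that $0\in\inte P_n\cap\inte Q_n$.
We fix this blow-up. Let $\cF$ be the finite set of the pieces $p$ such that $P_\infty$ meets the closed unit ball. From now on all pieces are taken in $\cF$.

Call a pair of pieces $p\not\sim q$ \emph{bad} if there are points of $\inte P_n\cap\inte Q_n$ which tend to $0$. There is at least one bad pair.
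Since $\cF$ is finite, we can choose $\rho\in(0,1)$ such that, for almost all $n$,
\begin{equation}\label{bad}
\text{if }p\not\sim q\text{ and }\inte P_n\cap\inte Q_n\cap B(0,\rho)\neq\emptyset,\text{ then the pair }p,q\text{ is bad.}
\end{equation}

Say that a map of $\cP_n$ \emph{descends} from a word $w$ if it equals $N_nS_\sigma$ for some $\sigma\in\Lambda_{\alpha_n}$ with prefix $w$.
Let $w_n$ be a \emph{longest} word from which the $n$-th terms of both pieces of some bad pair descend. For almost all $n$ this is the same bad pair, say $a,b$.
Since $a_n\ne b_n$, the word $w_n$ is a proper prefix of a word of $\Lambda_{\alpha_n}$, so $r_{w_n}\ge\alpha_n$.
There are letters $i$ and $j$ such that, for almost all $n$, the map $a_n$ descends from $w_ni$ and the map $b_n$ descends from $w_nj$. Put
$$X_n=N_nS_{w_ni}(K),\qquad Y_n=N_nS_{w_nj}(K),\qquad\Omega_n=X_n\cap Y_n .$$

A piece $p$ is an \emph{$X$-piece} if $p_n$ descends from $w_ni$ for almost all $n$. We define \emph{$Y$-pieces} in the same way with $w_nj$.
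Any sequence of points of $X_n\cap B(0,1)$ lies in the sets $P_n$ of some $X$-piece, for almost all $n$, and likewise for $Y_n$.
By the maximality of $w_n$,
\begin{equation}\label{young}
\text{no bad pair consists of two $X$-pieces, or of two $Y$-pieces.}
\end{equation}

A \emph{cell} is a pair $(p,q)$, formed by an $X$-piece and a $Y$-piece, such that $P_\infty\cap Q_\infty$ has an interior point. The case $p=q$ is allowed.
By Proposition~\ref{clusters} the two pieces lie in one cluster. If $g_n$ is its motion, then $P_n\cap Q_n=g_n(P_\infty\cap Q_\infty)$, and this set is contained in $\Omega_n$.
The \emph{hole} is the open set
$$G_n=\inte\Omega_n\setminus\bigcup_{(p,q)\text{ cell}}(P_n\cap Q_n).$$
Let $Z$ be the set of the points of $B(0,\rho)$ which are limits of points $y_n\in G_n$.

\begin{lemma}\label{nonempty}
The set $Z$ contains $0$.
\end{lemma}

\begin{proof}
Take points $y_n\to0$ in $\inte A_n\cap\inte B_n$, where $A_n=a_n(K)$ and $B_n=b_n(K)$. They lie in $\inte\Omega_n$.
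Suppose that $y_n\in P_n\cap Q_n$ for a cell $(p,q)$ and almost all $n$. Then $\inte P_n$ meets $\inte A_n$ arbitrarily close to $y_n$,
so $a\sim p$ by \eqref{bad} and \eqref{young}. In the same way $b\sim q$. As $p\sim q$, we get $a\sim b$, which is false. Hence $y_n\in G_n$ for almost all $n$.
\end{proof}

We now choose a convenient point of $Z$. Each facet of $K$ gives a sequence of facet hyperplanes of $X_n$, and another one of $Y_n$.
We call these finitely many sequences $(H_n)$ the \emph{walls}. A wall either goes to infinity or converges to a hyperplane $H_\infty$.
Let $\cH$ be the finite set formed by the limits of the walls and by the facet hyperplanes of the polytopes $P_\infty$, $p\in\cF$.

Choose $z\in Z$ lying on as few hyperplanes of $\cH$ as possible, and points $y_n\in G_n$ which tend to $z$.
Let $\cH_z$ be the set of the hyperplanes of $\cH$ through $z$. Write their intersection as $z+E$, where $E$ is a linear subspace, with $E=\R^d$ if $\cH_z$ is empty.
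Take $\eta>0$ such that $B(z,3\eta)$ is contained in $B(0,\rho)$ and meets no hyperplane of $\cH\setminus\cH_z$.
A point of this ball outside $z+E$ lies on fewer hyperplanes than $z$. Therefore
\begin{equation}\label{flat}
Z\cap B(z,3\eta)\subset z+E .
\end{equation}
Moreover every $P_\infty$ which meets $B(z,3\eta)$ contains $z$, since a facet inequality which fails at $z$ fails on the whole ball.
We say that a cell $(p,q)$ is a \emph{cell at $z$} if $z\in P_\infty\cap Q_\infty$.

\begin{lemma}\label{onwall}
The point $z$ lies on the limit of a wall.
\end{lemma}

\begin{proof}
Suppose that it does not. Since $y_n\in Y_n$, the ball $W=B(z,2\eta)$ is then contained in $Y_n$ for almost all $n$.
So $W$ is covered by the sets $Q_\infty$ of the $Y$-pieces.

Let $p$ be an $X$-piece with $y_n\in P_n$, and let $g_n$ be its motion. The finitely many closed sets $P_\infty\cap Q_\infty$, where $q$ is a $Y$-piece, cover $P_\infty\cap W$.
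The interior of $P_\infty\cap W$ is dense in it, so the sets with empty interior can be omitted from this cover.
The points $g_n^{-1}(y_n)$ lie in $P_\infty$ and tend to $z$. Hence there is a cell $(p,q)$ with $g_n^{-1}(y_n)\in P_\infty\cap Q_\infty$ for almost all $n$.
This means that $y_n\in P_n\cap Q_n$, contrary to $y_n\in G_n$.
\end{proof}

\begin{lemma}\label{pinned}
There is at least one cell at $z$. If $g_n$ is the motion of a cell at $z$ and $(H_n)$ is a wall with $z\in H_\infty$, then $H_n=g_n(H_\infty)$ for almost all $n$.
\end{lemma}

\begin{proof}
The set $\Omega_n$ is the image of the fixed convex polytope $S_i(K)\cap S_j(K)$ by a similarity of ratio $r_{w_n}/\alpha_n\ge1$.
This polytope has interior points, since $G_n\ne\emptyset$.
Shrinking $\Omega_n$ towards $y_n$, we see that $\Omega_n\cap B(y_n,\eta/2)$ contains a ball whose radius does not depend on $n$.
So there is a fixed ball in $B(z,\eta)$ which is contained in $\Omega_n$ for almost all $n$.
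It is covered by the finitely many closed sets $P_\infty\cap Q_\infty$, where $p$ is an $X$-piece and $q$ is a $Y$-piece.
One of them has an interior point in this ball, and gives a cell at $z$.

Now let $(p,q)$ be a cell at $z$. By symmetry we may suppose that the wall comes from $X_n$.
Then $H_n$ is the image by $N_nS_{w_ni}$ of the zero set of a function $\ell$ as in Lemma~\ref{facet}.
Write $p_n=N_nS_{w_ni}S_{\sigma_n}$. The hyperplane $p_n^{-1}(H_n)$ is the zero set of $\ell_{\sigma_n}$.
Its distance to $K$ tends to $0$, because $z\in P_\infty\cap H_\infty$. The gradients of the functions $\ell_{\sigma_n}$ all have the same norm, so $\min_K\ell_{\sigma_n}\to0$.

By Lemma~\ref{facet} this minimum is $0$, and $\ell_{\sigma_n}$ is the same function, for almost all $n$.
Hence $p_n^{-1}(H_n)=p_\infty^{-1}(H_\infty)$, which is the required equality.
\end{proof}

The last lemma contradicts the choice of the points $y_n\in G_n$, and so completes the proof of Theorem~\ref{polytope}.
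Its final step is an elementary form of a familiar principle in the theory of valuations on polyhedra,
by which polyhedra containing lines can be neglected, see~\cite{Barvinok}.

\begin{lemma}\label{nohole}
For almost all $n$, the point $y_n$ does not belong to $G_n$.
\end{lemma}

\begin{proof}
Put $W=B(z,2\eta)$ and $\Pi_n=y_n+E^\perp$. Let $\mathcal C$ be the set of the clusters which contain a cell at $z$.
It is finite, and it is not empty by Lemma~\ref{pinned}. For $c\in\mathcal C$, let $g^c_n$ be the motion of $c$,
let $D^c_n$ be the union of the sets $P_n\cap Q_n$ over the cells at $z$ which belong to $c$, and put
$$\cH^c_n=\{g_n^c(H)\mid H\in\cH_z\}.$$
Fix a wall $(H_n)$ with $z\in H_\infty$, as given by Lemma~\ref{onwall}. We claim that the following four facts hold for almost all $n$.

\begin{enumerate}
\item[(a)] \emph{For each $c\in\mathcal C$, the hyperplanes of $\cH_n^c$ have a common point $o^c\in\Pi_n\cap H_n$, and none of them contains $\Pi_n$.}

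Indeed they all contain $g_n^c(z+E)$. This affine subspace tends to $z+E$, so it is complementary to $\Pi_n$ and meets it in a single point $o^c$.
By Lemma~\ref{pinned} we have $H_n\in\cH_n^c$.

\item[(b)] \emph{For each $c\in\mathcal C$, the sets $D^c_n$ and $\Omega_n$ agree in $W$ with finite unions of intersections of closed half-spaces bounded by hyperplanes of $\cH_n^c$.}

For a piece $p$ of $c$ with $z\in P_\infty$ we have $P_n=g_n^c(P_\infty)$, and the images of the facet hyperplanes which avoid $z$ miss $W$.
For $\Omega_n$, the walls whose limit contains $z$ belong to $\cH_n^c$ by Lemma~\ref{pinned}, and the other walls miss $W$.

\item[(c)] \emph{At every point of $W$ which lies on no hyperplane of $\bigcup_c\cH_n^c$,}
\begin{equation}\label{identity}
\one_{G_n}=\one_{\Omega_n}-\sum_{c\in\mathcal C}\one_{D_n^c}.
\end{equation}

The sets $P_n\cap Q_n$ of the cells which are not at $z$ miss $W$, and each $D_n^c$ is contained in $\Omega_n$.
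If the point belonged to two of the sets $D_n^c$, it would be interior to two $X$-pieces of different clusters. This is excluded by \eqref{bad} and \eqref{young}.

\item[(d)] \emph{The set $U=G_n\cap\Pi_n\cap W$ is contained in $B(z,\eta)$.}

Otherwise we would obtain in the limit a point of $Z\cap(z+E^\perp)$ whose distance to $z$ lies in $[\eta,2\eta]$, contrary to~\eqref{flat}.
\end{enumerate}

Fix an index $n$ for which these facts hold, and suppose that $y_n\in G_n$. We may also assume that $y_n\in W$, so that $U$ is a non-empty open subset of $\Pi_n$.
Let $h$ be an affine function which vanishes on $H_n$ and is positive on $\inte\Omega_n$.
Let $v$ be a point of the closure of $U$ where $h$ is maximal. Then $h(v)>0$, and $v\in W$ by~(d).
For $c\in\mathcal C$ put $u^c=v-o^c$. This vector is parallel to $\Pi_n$, and translation by $u^c$ increases $h$ by $h(v)$.

Take a ball $W'\subset W$ centered at $v$ which meets only those hyperplanes of $\bigcup_c\cH_n^c$ that contain $v$.
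A hyperplane of $\cH_n^c$ which contains $v$ is parallel to $u^c$, because it also contains $o^c$.
By~(b), each of the functions $\one_{D_n^c}$ and $\one_{\Omega_n}$ therefore takes equal values at any two points of $W'$ which differ by a multiple of $u^c$.

Fix a small $t>0$. For $y\in U$ and $T\subset\mathcal C$, put $y_T=y+t\sum_{c\in T}u^c$.
Choose $y\in U$ so close to $v$ that $h(y)>(1-t)h(v)$ and that all the points $y_T$ lie in $W'$.
These conditions are open, so by~(a) we can also require that no $y_T$ lie on a hyperplane of $\bigcup_c\cH_n^c$.
The alternating sum
$$\sum_{T\subset\mathcal C}(-1)^{\#T}F(y_T)$$
vanishes for $F=\one_{D_n^c}$ and for $F=\one_{\Omega_n}$, as we see by pairing $T$ with $T\cup\{c\}$. By~\eqref{identity} it vanishes for $F=\one_{G_n}$.

On the other hand, if $T\neq\emptyset$ then $y_T\in\Pi_n\cap W$ and $h(y_T)\ge h(y)+t\,h(v)>h(v)$, so $y_T\notin G_n$.
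Since $y_\emptyset=y\in G_n$, the sum for $F=\one_{G_n}$ equals $1$, a contradiction.
\end{proof}

\section{Comments and open questions}\label{comments}

\subsection{The finite neighbour condition}

On the line, the convex generalized finite type condition coincides with the \emph{finite neighbour condition} of~\cite{HHR},
under which the local structure of a self-similar measure is encoded by a finite transition graph~\cite{HR}.
By Theorem~\ref{line}, this encoding is available for every weakly separated system on the line whose attractor has positive Lebesgue measure.

The theorem also has content when there are no overlaps. The open set condition implies the weak separation condition.
So, in a self-similar tile of the line, however disconnected, cylinders of the same generation can be interlaced in only finitely many ways.

\subsection{Open questions}

\begin{itemize}
\item Let $d\ge2$, and suppose that the weak separation condition holds and that $K$ has non-empty interior. Is $\cE(\inte K)$ finite?
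Proposition~\ref{clusters} holds in this generality, and~\eqref{first} becomes a one-sided bound on the divergence of a piecewise affine vector field.
This bound no longer prevents clusters from being interlaced, since they can slide along one another.

\item Does Theorem~\ref{polytope} extend to all convex attractors, or to finite unions of polytopes?
The proof of Lemma~\ref{facet} uses both the convexity of $K$ and the finiteness of its set of faces.

\item On the line, when $\dim_HK<1$, does weak separation imply the generalized finite type condition for a suitable open set?
The examples of~\cite{Hare} and Example~\ref{sharp} only exclude the interior of the convex hull.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BB} C.~Bandt and M.~F.~Barnsley, Elementary fractal geometry. 5. Weak separation is strong separation, arXiv:2404.04892.

\bibitem{Barvinok} A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54, Amer. Math. Soc., 2002.

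\bibitem{DLN} Q.-R.~Deng, K.-S.~Lau and S.-M.~Ngai, Separation conditions for iterated function systems with overlaps, \emph{Contemp. Math.} 600 (2013), 1--20.

\bibitem{Feng} D.-J.~Feng, On the topology of polynomials with bounded integer coefficients, \emph{J. Eur. Math. Soc.} 18 (2016), 181--193.

\bibitem{FL} D.-J.~Feng and K.-S.~Lau, Multifractal formalism for self-similar measures with weak separation condition, \emph{J. Math. Pures Appl.} 92 (2009), 407--428.

\bibitem{FP} Ch.~Frougny and E.~Pelantov\'a, Two applications of the spectrum of numbers, \emph{Acta Math. Hungar.} 156 (2018), 391--407.

\bibitem{HHR} K.~E.~Hare, K.~G.~Hare and A.~Rutar, When the weak separation condition implies the generalized finite type condition, \emph{Proc. Amer. Math. Soc.} 149 (2021), 1555--1568.

\bibitem{HR} K.~E.~Hare and A.~Rutar, Local dimensions of self-similar measures satisfying the finite neighbour condition, arXiv:2101.07400.

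\bibitem{Hare} K.~G.~Hare, Equicontractive weak separation property on the line does not imply convex finite type condition, arXiv:2403.00693.

\bibitem{HP} K.~G.~Hare and J.~G.~Prandi, When the weak separation condition implies the generalize finite type in $\R^d$, arXiv:2511.09451.

\bibitem{Kenyon} R.~Kenyon, Rigidity of planar tilings, \emph{Invent. Math.} 107 (1992), 637--651.

\bibitem{LN1} K.-S.~Lau and S.-M.~Ngai, Multifractal measures and a weak separation condition, \emph{Adv. Math.} 141 (1999), 45--96.

\bibitem{LN2} K.-S.~Lau and S.-M.~Ngai, A generalized finite type condition for iterated function systems, \emph{Adv. Math.} 208 (2007), 647--671.

\bibitem{NW} S.-M.~Ngai and Y.~Wang, Hausdorff dimension of self-similar sets with overlaps, \emph{J. London Math. Soc.} 63 (2001), 655--672.

\bibitem{Zerner} M.~P.~W.~Zerner, Weak separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3529--3539.

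\end{thebibliography}

\end{document}
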